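\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sequence entropy tuples are IT tuples]{A short proof that sequence entropy tuples for invariant measures are IT tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A35, 37A15, 37B05}
\keywords{Sequence entropy tuple, IT tuple, weak orbit closure, mean sensitivity}

\begin{abstract}
Liu, Xu and Zhang proved that, when a countable group acts on a compact metric space, the sequence entropy tuples of any invariant measure are IT tuples. We derive this theorem directly from the definitions, using only weak compactness in $L^2$ and the basic properties of Shannon entropy. A vector of least norm in a weak orbit closure takes the place of the Kronecker factor, conditional measures and ergodic decompositions of product systems. The same vector gives a short proof of their characterization of sequence entropy tuples by mean sensitivity.
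\end{abstract}

\maketitle

\section{Introduction}

In what follows, $G$ is a countably infinite discrete group, $X$ is a compact metric space, and $K\ge2$ is an integer. An action of $G$ on $X$ by homeomorphisms is called a \emph{topological dynamical system} (tds) and is written $(X,G)$. Its invariant Borel probability measures form the set $\M(X,G)$.

Local entropy theory began with Blanchard's entropy pairs \cite{B}, and it describes the complexity of a system through tuples of points; see \cite{GL} for a survey. For Kushnirenko's sequence entropy \cite{Ku}, the local theory is due to Huang, Li, Shao and Ye \cite{HLSY} in the topological case and to Huang, Maass and Ye \cite{HMY} for an invariant measure $\mu$. We write $SE_K(X,G)$ and $SE_K^\mu(X,G)$ for the two resulting sets of $K$-tuples. By definition (see Section \ref{sec:pre}) both avoid the diagonal $\Delta_K(X)=\{(x,\dots,x):x\in X\}$.

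Kerr and Li \cite{KL07,KL09} recast the theory in terms of independence. An \emph{independence set} for subsets $U_1,\dots,U_K$ of $X$ is a set $J\subset G$ such that
\[
g_1^{-1}U_{a_1}\cap\dots\cap g_n^{-1}U_{a_n}\neq\emptyset
\]
for all $n\ge 1$, all distinct $g_1,\dots,g_n\in J$ and all $a\in\{1,\dots,K\}^n$. One calls $(x_1,\dots,x_K)$ an \emph{IT tuple} when every choice of open neighborhoods $U_k\ni x_k$ has an infinite independence set. These tuples form a closed set $IT_K(X,G)$.

Our purpose is to give a simpler proof of the following theorem of Liu, Xu and Zhang \cite[Theorem 1.1]{LXZ}. It assumes neither amenability nor ergodicity.

\begin{thm}\label{thm:main}
For every tds $(X,G)$ and every $\mu\in\M(X,G)$,
\begin{equation}\label{eq:main}
SE_K^\mu(X,G)\subset IT_K(X,G).
\end{equation}
Moreover,
\begin{equation}\label{eq:chain}
\overline{\bigcup_{\mu\in\M(X,G)}SE_K^\mu(X,G)}\subset IT_K(X,G)\subset SE_K(X,G)\cup\Delta_K(X).
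\end{equation}
\end{thm}

The last inclusion is due to Kerr and Li \cite{KL07}. The diagonal appears in it only because it is excluded from $SE_K(X,G)$ by convention.

The proof of \eqref{eq:main} in \cite{LXZ}, which is the only one we know of, rests on the theory of the Kronecker $\sigma$-algebra $\mathcal K$. It uses the formula $h^*_\mu(G,\alpha)=H_\mu(\alpha|\mathcal K)$, the disintegration of $\mu$ over $\mathcal K$, and the description of $SE^\mu_K(X,G)$ by the support of a relatively independent joining. Each element of the independence set is then found in an ergodic component of a Cartesian power of $\mu$, by means of the product theorem for Kronecker algebras.

We use none of these results. Given neighborhoods $U_k$ of the points $x_k$, we minimize the $L^2$ norm over the weak closure of the orbit of $(1_{U_1},\dots,1_{U_K})$. Every minimizer is almost periodic, and a one-line computation finds a minimizer $(f_1,\dots,f_K)$ with $f_k>0$ on $U_k$. The sets $\{f_k>0\}$ generate a partition of zero sequence entropy, so for a sequence entropy tuple their intersection $L$ is not null. The definition of the weak topology then supplies the elements of an independence set one at a time.

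\begin{rem}
Several ingredients come from earlier work. The induction inside a set $L$ of positive measure is that of \cite[Section 3]{LXZ}, and the partition showing $\mu(L)>0$ is the one in \cite[Appendix A]{LXZ}, which follows \cite{HMY}. Related constructions of IT tuples in minimal systems are given in \cite{LXZ2,Liu}. Lemma \ref{lem:zero} is essentially the easy half of Kushnirenko's compactness criterion \cite{Ku}. Looking for almost periodic vectors among the minimal elements of a weak orbit closure is a classical idea of Jacobs \cite{J} and of de Leeuw and Glicksberg \cite{dLG}, and Theorem \ref{thm:key} could also be deduced from their decomposition theorem. Our contribution is to observe that this one statement, which has a direct proof of a few lines, replaces all of the structure theory above.
\end{rem}

The other two theorems in the introduction of \cite{LXZ} can also be proved without the Kronecker factor. We include the arguments, although Theorem \ref{thm:main} does not depend on them. A tuple is \emph{essential} if its coordinates are pairwise distinct. The next result is \cite[Theorem 1.3]{LXZ}, and for $G=\mathbb Z$ it goes back to Huang and Ye \cite{HY}.

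\begin{thm}\label{thm:bound}
Let $(X,G)$ be a tds and $\mu\in\M(X,G)$. If no tuple in $SE_K^\mu(X,G)$ is essential, then $h^*_\mu(G)\le\log(K-1)$. In particular, this bound holds if no tuple in $IT_K(X,G)$ is essential.
\end{thm}

For ergodic actions of abelian groups, Garc\'ia-Ramos and Mu\~noz-L\'opez \cite{GM} identified sequence entropy pairs with mean sensitive pairs, and Li, Liu, Tu and Yu \cite{LLTY} treated tuples for a single transformation. The amenable case is \cite[Theorem 1.6]{LXZ}, proved there through Mackey's description of systems with discrete spectrum. We obtain it from the same minimizer and the pointwise ergodic theorem.

\begin{thm}\label{thm:mean}
Suppose that $G$ is amenable, $\F$ is a tempered F{\o}lner sequence, $(X,G)$ is a tds and $\mu\in\M(X,G)$ is ergodic. Then
\[
SE_K^\mu(X,G)=MS_K^\mu(X,\F)=SM_K^\mu(X,\F),
\]
where the last two sets consist of the tuples that are $\mu$-mean sensitive, respectively $\mu$-sensitive in the mean, along $\F$.
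\end{thm}

\noindent{\bf Structure of this paper:} Section \ref{sec:pre} contains the definitions and one entropy estimate. Sections \ref{sec:main}, \ref{sec:bound} and \ref{sec:mean} prove Theorems \ref{thm:main}, \ref{thm:bound} and \ref{thm:mean}, respectively. For Theorem \ref{thm:main} the reader needs only Subsections \ref{ss:ap} and \ref{ss:se} and Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

From now on we fix a tds $(X,G)$ and $\mu\in\M(X,G)$. Measurability refers to the $\mu$-completion of the Borel $\sigma$-algebra.

\subsection{Weak orbit closures}\label{ss:ap}
Each $g\in G$ induces a linear isometry $u\mapsto u\circ g$ of the separable Hilbert space $L^2(X,\mu;\R^m)$. A vector $u$ is \emph{almost periodic} if its orbit $\{u\circ g:g\in G\}$ is totally bounded in norm. Its coordinates are then almost periodic too.

We denote by $\Omega(u)$ the closure of the orbit of $u$ in the \emph{weak} topology. This set is $G$-invariant. Being bounded, it is weakly compact and weakly metrizable. If $u$ takes values in $[0,1]^m$, then so does every $v\in\Omega(u)$ almost everywhere, because the inequalities $0\le\int_Bv_k\,d\mu\le\mu(B)$ survive weak limits.

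\subsection{Sequence entropy}\label{ss:se}
A \emph{partition} is a finite family of disjoint measurable sets whose union has full measure. Put $\eta(t)=-t\log t$ and $H_\mu(\alpha)=\sum_{A\in\alpha}\eta(\mu(A))$, and define
\[
h_\mu^*(G,\alpha)=\sup_{(g_i)}\ \limsup_{n\to\infty}\frac1nH_\mu\Big(\bigvee_{i=1}^ng_i^{-1}\alpha\Big),
\qquad h^*_\mu(G)=\sup_\alpha h_\mu^*(G,\alpha),
\]
where $(g_i)$ ranges over all sequences in $G$. Since $H_\mu$ is subadditive, a finite join of partitions with $h^*_\mu=0$ again has $h^*_\mu=0$.

A finite family of subsets of $X$ is \emph{admissible} for $(x_1,\dots,x_K)$ if the closure of each member omits some $x_k$. Equivalently, there are open neighborhoods $U_k\ni x_k$ such that
\begin{equation}\label{eq:adm}
\text{each member of the family is disjoint from some }U_k.
\end{equation}
A tuple outside $\Delta_K(X)$ belongs to $SE_K^\mu(X,G)$ if $h^*_\mu(G,\alpha)>0$ for every admissible partition $\alpha$. It belongs to $SE_K(X,G)$ if for every admissible open cover $\mathcal V$ there is a sequence $(g_i)$ with $\limsup_n\frac1n\log N(\bigvee_{i=1}^ng_i^{-1}\mathcal V)>0$, where $N(\cdot)$ is the least size of a subcover.

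\begin{lem}\label{lem:zero}
Let $\varphi\in L^2(X,\mu)$ be nonnegative and almost periodic, and let $D=\{\varphi>0\}$. Then $h_\mu^*(G,\{D,D^c\})=0$.
\end{lem}

\begin{proof}
For $r\in\mathbb N$, the orbit of $\varphi_r=\min(r\varphi,1)$ is a Lipschitz image of the orbit of $\varphi$, so it is totally bounded. As $r\to\infty$, $\|\varphi_r\circ g-1_D\circ g\|=\|\varphi_r-1_D\|\to0$ uniformly in $g$. Hence the orbit of $1_D$ is totally bounded.

Write $\alpha=\{D,D^c\}$, and fix a sequence $(g_i)$ and $\eps\in(0,1/2)$. By total boundedness, for all but finitely many $i$ there is $j<i$ such that $E=g_i^{-1}D\mathbin{\triangle}g_j^{-1}D$ has measure less than $\eps$. The partition $g_j^{-1}\alpha\vee\{E,E^c\}$ refines $g_i^{-1}\alpha$. So joining $g_i^{-1}\alpha$ to its predecessors raises the entropy by at most $H_\mu(\{E,E^c\})\le\eta(\eps)+\eta(1-\eps)$. Thus $h^*_\mu(G,\alpha)\le\eta(\eps)+\eta(1-\eps)$, which tends to $0$ with $\eps$.
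\end{proof}

\subsection{Mean sensitivity}\label{ss:ms}
This subsection is used only in Section \ref{sec:mean}. A \emph{tempered F{\o}lner sequence} is a sequence $\F=(F_n)$ of nonempty finite subsets of $G$ such that $|gF_n\mathbin{\triangle}F_n|/|F_n|\to0$ for all $g\in G$ and $|\bigcup_{j<n}F_j^{-1}F_n|/|F_n|$ is bounded. Let $G$ act diagonally on $X^m$, and for a bounded measurable function $\Phi$ on $X^m$ put
\[
S_n\Phi=\frac1{|F_n|}\sum_{g\in F_n}\Phi\circ g .
\]
Lindenstrauss's ergodic theorem \cite{L} says that $S_n\Phi$ converges $\mu^m$-a.e.\ to the orthogonal projection $\Phi^*$ of $\Phi$ onto the invariant functions in $L^2(X^m,\mu^m)$.

A tuple $(x_1,\dots,x_K)\notin\Delta_K(X)$ belongs to $MS_K^\mu(X,\F)$ if, given open neighborhoods $U_k\ni x_k$, there is $\delta>0$ such that every set of positive measure contains points $y_1,\dots,y_K$ with
\[
\limsup_{n\to\infty}S_n1_{U_1\times\dots\times U_K}(y_1,\dots,y_K)>\delta .
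\]
Replacing $\limsup_n$ by $\sup_n$ defines $SM_K^\mu(X,\F)$. Clearly $MS_K^\mu(X,\F)\subset SM_K^\mu(X,\F)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first state a fact about weak orbit closures and deduce Theorem \ref{thm:main} from it. The fact is proved in the second subsection.

\subsection{Statement of Theorem \ref{thm:key} and derivation of Theorem \ref{thm:main}}

\begin{thm}\label{thm:key}
Let $U_1,\dots,U_K\subset X$ be measurable and let $u=(1_{U_1},\dots,1_{U_K})$. Then $\Omega(u)$ contains an almost periodic function $f=(f_1,\dots,f_K)\colon X\to[0,1]^K$ such that $f_k>0$ on $U_k$ for every $k$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(x_1,\dots,x_K)\in SE_K^\mu(X,G)$ and let $U_k\ni x_k$ be open. The tuple is not diagonal, so after shrinking we may assume that two of the sets $U_k$ are disjoint. Take $u$ and $f$ as in Theorem \ref{thm:key}, and put
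\[
D_k=\{f_k>0\}\supset U_k,\qquad L=D_1\cap\dots\cap D_K .
\]
By Lemma \ref{lem:zero}, the partition $\bigvee_{k}\{D_k,D_k^c\}$ has $h^*_\mu=0$. Each of its atoms other than $L$ is disjoint from some $U_k$. If $L$ were null, these atoms would form an admissible partition with $h^*_\mu=0$. Therefore
\begin{equation}\label{eq:L}
\mu(L)>0 .
\end{equation}

We now choose $g_1,g_2,\ldots\in G$ so that, for every $n\ge0$, all the sets
\[
W_a=L\cap g_1^{-1}U_{a_1}\cap\dots\cap g_n^{-1}U_{a_n},\qquad a\in\{1,\dots,K\}^n,
\]
have positive measure. For $n=0$ this is \eqref{eq:L}. Suppose that $g_1,\dots,g_n$ have been chosen. Every $f_k$ is positive on $L$, so $\int_{W_a}f_k\,d\mu>0$ for all $a$ and $k$. These finitely many strict inequalities define a weak neighborhood of $f$. Since $f\in\Omega(u)$, that neighborhood contains some $u\circ g$. This means that
\[
\mu(W_a\cap g^{-1}U_k)>0\qquad\text{for all $a$ and $k$},
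\]
and we take $g_{n+1}=g$. The elements $g_n$ are distinct because two of the sets $U_k$ are disjoint. They therefore form an infinite independence set, which proves \eqref{eq:main}.

The first inclusion in \eqref{eq:chain} follows because $IT_K(X,G)$ is closed. For the second we recall the standard count. Let $\mathcal V$ be an admissible open cover for an IT tuple, take neighborhoods $U_k$ as in \eqref{eq:adm}, and let $\{g_1,g_2,\dots\}$ be an infinite independence set for them. The set $\bigcap_{i\le n}g_i^{-1}U_{a_i}$ is nonempty for all $K^n$ words $a$, while a given member of $\bigvee_{i\le n}g_i^{-1}\mathcal V$ meets it for at most $(K-1)^n$ words. Hence $N(\bigvee_{i\le n}g_i^{-1}\mathcal V)\ge(K/(K-1))^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

\begin{lem}\label{lem:min}
For any $u\in L^2(X,\mu;\R^m)$, the set $\Omega_0$ of elements of least norm in $\Omega(u)$ is nonempty, $G$-invariant and compact in norm. In particular, its elements are almost periodic.
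\end{lem}

\begin{proof}
The norm is weakly lower semicontinuous, so it attains a minimum $c$ on $\Omega(u)$. The set $\Omega_0$ is invariant because $G$ acts by isometries. Any sequence in $\Omega_0$ has a subsequence $(v_n)$ converging weakly to some $w\in\Omega(u)$, and
\[
\|v_n-w\|^2=c^2-2\langle v_n,w\rangle+\|w\|^2\longrightarrow c^2-\|w\|^2\le0 .
\]
So $v_n\to w$ in norm and $w\in\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Pick $v\in\Omega_0$ and $g_n\in G$ with $u\circ g_n\to v$ weakly. By Lemma \ref{lem:min}, we may pass to a subsequence along which $v\circ g_n^{-1}$ converges in norm to some $f\in\Omega_0$, and $f$ is almost periodic. Both $v$ and $f$ take values in $[0,1]^K$. Let $\eps>0$, and note that $t\mapsto1/(t+\eps)$ is Lipschitz on $[0,1]$. Using in turn the norm convergence, the invariance of $\mu$ and the weak convergence, we get
\[
\int\frac{1_{U_k}}{f_k+\eps}\,d\mu
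=\lim_{n}\int\frac{1_{U_k}}{v_k\circ g_n^{-1}+\eps}\,d\mu
=\lim_{n}\int\frac{1_{U_k}\circ g_n}{v_k+\eps}\,d\mu
=\int\frac{v_k}{v_k+\eps}\,d\mu\le1 .
\]
Hence $\mu(U_k\cap\{f_k=0\})\le\eps$ for every $\eps>0$. After changing $f_k$ on a null set, we have $f_k>0$ on $U_k$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
The following observation is not used, but it explains the relation with \cite{LXZ}. If $h$ is almost periodic, then $\langle u-f,h\rangle=\lim_n\langle u\circ g_n-v,h\circ g_n\rangle=0$, since a weakly null sequence tends to zero uniformly against a totally bounded set. Thus $f_k=\mathbb E_\mu(1_{U_k}|\mathcal K)$, and $L$ is the set called $\tilde L$ in \cite[Section 3]{LXZ}. Knowing that $f$ lies in $\Omega(u)$ is what makes product systems unnecessary in the inductive step.
\end{rem}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

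Here the usual compactness argument of local entropy theory (compare \cite{B}) is enough.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Fix a partition $\alpha=\{A_1,\dots,A_M\}$ and compact sets $C_m\subset A_m$, and let $C$ be the union of the $C_m$. Let $Q$ be the set of $K$-tuples whose coordinates lie in $K$ different sets $C_m$. It is compact and consists of essential tuples. By hypothesis, each tuple in $Q$ has an admissible partition with $h_\mu^*=0$, and by \eqref{eq:adm} this partition is admissible for all nearby tuples. Joining finitely many such partitions gives a partition $\beta$ with $h^*_\mu(G,\beta)=0$ that is admissible for every tuple in $Q$. Each atom of $\beta$ then meets at most $K-1$ of the sets $C_m$. Conditioning further on $\{C,C^c\}$, we obtain
\[
h^*_\mu(G,\alpha)\le h^*_\mu(G,\beta)+H_\mu(\alpha|\beta)
\le H_\mu(\{C,C^c\})+\log(K-1)+\mu(C^c)\log M .
\]
By regularity we may let $\mu(C)\to1$, which gives $h^*_\mu(G,\alpha)\le\log(K-1)$. The last assertion follows from Theorem \ref{thm:main}.
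\end{proof}

\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}

In this section $\mu$ is ergodic and $\F=(F_n)$ is a tempered F{\o}lner sequence.

\subsection{Mean distances}
For a bounded measurable $f\colon X\to\R^m$, define the pseudometrics
\[
\rho_n^f(x,y)=\frac1{|F_n|}\sum_{g\in F_n}|f(gx)-f(gy)|,\qquad \rho^f=\limsup_{n\to\infty}\rho_n^f .
\]
The next lemma is a form of the known link between almost periodicity and mean equicontinuity \cite{GMa,YZZ}.

\begin{lem}\label{lem:close}
Let $f$ be bounded and almost periodic, let $\mu(A)>0$ and let $\eps>0$. Then $\mu(\{x\in A:\rho^f(x,y)<\eps\})>0$ for all $y$ in a set of positive measure.
\end{lem}

\begin{proof}
Cover the orbit of $f$ by finitely many balls of radius $\eps/3$ centered at simple functions. Let $\gamma$ be a partition into sets of positive measure on which all these centers are constant. The measure $\lambda=\sum_{C\in\gamma}\mu(C)^{-1}\mu|_C\times\mu|_C$ has both marginals equal to $\mu$, so $\int|f(gx)-f(gy)|\,d\lambda\le2\eps/3$ for every $g$. Since $\lambda\ll\mu^2$, the ergodic theorem gives $\rho^f_n\to\rho^f$ $\lambda$-a.e., and so $\int\rho^f\,d\lambda\le2\eps/3$. Hence $R=\{\rho^f<\eps\}$ satisfies $\mu^2(R)>0$.

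The set $R$ is invariant up to a null set. So the function $x\mapsto\mu(\{y:(x,y)\in R\})$ is invariant, and by ergodicity it equals $\mu^2(R)$ a.e. Thus $\mu^2(R\cap(A\times X))=\mu(A)\mu^2(R)>0$, and Fubini's theorem finishes the proof.
\end{proof}

\subsection{The two inclusions}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We first show that $SE_K^\mu(X,G)\subset MS_K^\mu(X,\F)$. Take a tuple in $SE_K^\mu(X,G)$, and let $U_k$, $u$ and $f$ be as in the proof of Theorem \ref{thm:main}. By \eqref{eq:L}, $c=\int f_1\cdots f_K\,d\mu>0$. Put
\[
\Phi=1_{U_1\times\dots\times U_K},\qquad \Psi(y_1,\dots,y_K)=f_1(y_1)\cdots f_K(y_K).
\]
Choose $g_n$ with $u\circ g_n\to f$ weakly. Testing against product functions shows that $\Phi\circ g_n\to\Psi$ weakly in $L^2(X^K,\mu^K)$. As $(\Phi\circ g_n)^*=\Phi^*$, we get $\Phi^*=\Psi^*$.

Let $\mu(A)>0$. By Lemma \ref{lem:close} and the ergodic theorem, there is $y\in X$ such that $S_n(f_1\cdots f_K)(y)\to c$ and the set $A'=\{x\in A:\rho^f(x,y)<c/(2K)\}$ has positive measure. We have $|\prod_kf_k(gy_k)-\prod_kf_k(gy)|\le\sum_k|f(gy_k)-f(gy)|$. So almost every $\mathbf y=(y_1,\dots,y_K)\in(A')^K$ satisfies
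\[
\lim_nS_n\Phi(\mathbf y)=\lim_nS_n\Psi(\mathbf y)\ge c-\sum_k\rho^f(y_k,y)>c/2 .
\]
The definition of $MS_K^\mu(X,\F)$ is therefore met with $\delta=c/2$.

It remains to show that $SM_K^\mu(X,\F)\subset SE_K^\mu(X,G)$, and here we keep the outline of \cite{LLTY,LXZ}. Suppose that $(x_1,\dots,x_K)$ has an admissible partition $\alpha=\{B_1,\dots,B_M\}$ with $h^*_\mu(G,\alpha)=0$, and put $w=(1_{B_1},\dots,1_{B_M})$.

We claim that $w$ is almost periodic; this is the other half of Kushnirenko's criterion. Let $v\in\Omega(w)$, say $w\circ g_n\to v$ weakly. For every partition $\beta$, Jensen's inequality gives
\[
\lim_nH_\mu(g_n^{-1}\alpha|\beta)=\sum_m\int\eta\big(\mathbb E_\mu(v_m|\beta)\big)\,d\mu\ge\sum_m\int\eta(v_m)\,d\mu=:b .
\]
If $b>0$, we could choose translates of $\alpha$ inductively, each adding at least $b/2$ to the entropy of the join of the earlier ones. This contradicts $h^*_\mu(G,\alpha)=0$. So every $v_m$ is $\{0,1\}$-valued, and $\|v\|^2=\sum_m\int v_m\,d\mu=1$. The norm is thus constant on $\Omega(w)$, and the claim follows from Lemma \ref{lem:min}.

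Take neighborhoods $U_k$ as in \eqref{eq:adm} for $\alpha$, and let $\delta>0$. Lemma \ref{lem:close} gives a point $y$, an integer $n_0$ and a set $A$ of positive measure such that $\rho_n^w(x,y)<\delta/(2K)$ for all $x\in A$ and $n>n_0$. Shrinking $A$, we may assume that $w\circ g$ is constant on $A$ for each $g\in F_1\cup\dots\cup F_{n_0}$, and that $GA\subset\bigcup_mB_m$. Then $\rho_n^w<\delta/K$ on $A\times A$ for every $n$.

Let $y_1,\dots,y_K\in A$. If $gy_k\in U_k$ for all $k$, then by \eqref{eq:adm} the points $gy_k$ do not all lie in one atom of $\alpha$, so $\sum_k|w(gy_k)-w(gy_1)|\ge1$. Therefore
\[
S_n1_{U_1\times\dots\times U_K}(y_1,\dots,y_K)\le\sum_k\rho_n^w(y_k,y_1)<\delta\qquad\text{for all }n .
\]
Since $\delta$ was arbitrary, $(x_1,\dots,x_K)\notin SM_K^\mu(X,\F)$.
\end{proof}

\end{document}
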